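\documentclass[11pt,a4paper,onecolumn,notitlepage,prd]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{physics}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ff}{\mathrm{f}}

\begin{document}

\title{Detailed Balance to All Orders for Unruh Detectors that Recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal character of the Unruh effect is expressed by detailed balance between the transitions of an accelerated detector. With relativistic recoil included, this balance has been derived at lowest order, where one quantum is emitted. Here, we consider a detector of arbitrary mass, accelerated by a constant electric field in $3+1$ dimensions, and prove detailed balance for any number of emitted quanta and at every loop order, with the recoil treated exactly. The equilibrium weight does not depend on the interaction. For a light-front pulse of finite duration, the tree amplitudes obey the same relation up to an error that is exponentially small in the rapidity gain, uniformly in the mass. The weak-coupling rate equation drives the internal state and the transverse recoil to a common equilibrium, which for a heavy detector is thermal at the Unruh temperature.
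\end{abstract}
\maketitle

\section{Introduction}

A detector that moves through the vacuum with uniform acceleration $a$ makes upward and downward transitions whose rates differ by a Boltzmann factor at the temperature $T_\mathrm{U}=a/2\pi$ \cite{Unruh,DeWitt,Crispino}. This detailed balance is the operational meaning of the Unruh temperature, and it is the observable of a recent experimental proposal \cite{Danielson}. On a prescribed trajectory it persists for multi-quantum emission \cite{Azizi}, reflecting the thermality of the vacuum in the wedge that contains the trajectory \cite{BW}. A detector of finite mass, however, is kicked onto a new hyperbola by every quantum it emits, so that no single wedge is associated with its motion.

Sudhir, Stritzelberger and Kempf \cite{SSK} quantized the center of mass of a non-relativistic detector in an electric field and proposed its recoil as a signature of the Unruh effect. Their calculation is of first order in the coupling, and it assigns a temperature only informally. Stargen and Sudhir \cite{Stargen} later argued, from lowest-order correlation functions in a related model, that the center of mass does not thermalize. Relativistic recoil was studied in Refs.~\cite{Parentani,Reznik}. The closest exact results are those of Nikishov and Ritus \cite{Nikishov,NR}, who found detailed balance for the transverse momentum of a radiating electron, and of Parentani and Massar \cite{PM} and Gabriel \emph{et al.} \cite{GSMP}, who found it for a second-quantized detector in $1+1$ dimensions. Parentani and Massar traced the relation to crossing and CPT symmetry, and expected it to be model independent. These derivations concern one emitted quantum and no loops. To our knowledge, the relation has not been proved for successive recoils that interfere, or with radiative corrections.

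Here, we prove it to all orders. Let $F=q\mathcal{E}>0$ be the electric force, and let $\A_{\ff\ii}(\{k\})$ be the amplitude for the detector to pass from state $\ii$ to state $\ff$ while emitting quanta $k_1,\dots,k_N$. We show that
\begin{equation}\label{eq:main}
 n(\eps_\ii)\,\big|\A_{\ff\ii}(\{k\})\big|^2
 = n(\eps_\ff)\,\big|\A_{\ii\ff}(\{\tilde k\})\big|^2,
 \qquad n(\eps)=\frac{1}{e^{2\pi\eps}+1},
\end{equation}
where $\tilde k=(k^0,-\mathbf{k})$. The number $2F\eps$ is the detector's squared energy minus its squared longitudinal momentum. On the mass shell, $\eps=(M_m^2+\mathbf{r}^2)/2F$ for a level of mass $M_m$ and transverse momentum $\mathbf{r}$. \Cref{eq:main} follows from a linear identity that holds graph by graph, for all masses and field strengths. We then bound the effect of a finite acceleration time and determine the equilibrium of the recoil. We set $\hbar=c=k_B=1$.

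\section{Detailed balance with infinite-mass detector}

We first fix notation in the conventional setting. Let $u=t-z$, $v=t+z$ and $k^\pm=k^0\pm k^z$. Throughout, $k\cdot x=(k^+u+k^-v)/2$ denotes the longitudinal part of the scalar product. An emitted quantum has $k^\pm\ge0$, and the map $k\to\tilde k$ exchanges $k^+$ with $k^-$ and reverses $\mathbf{k}_\perp$.

Consider a detector on the trajectory $u=-e^{-a\tau}/a$, $v=e^{a\tau}/a$, coupled with strength $\lambda$ to a massless scalar field. Its amplitude to gain the energy $\Omega$ while emitting one quantum is $\A_\mathrm{U}=-i\lambda\int d\tau\,e^{i\Omega\tau+ik\cdot x(\tau)}$. With $\xi=e^{a\tau}$,
\begin{equation}\label{eq:classical}
 \A_\mathrm{U}=-\frac{i\lambda}{a}\int_0^\infty d\xi\,
 \xi^{-1+i\Omega/a}\,e^{i(k^-\xi-k^+/\xi)/2a}.
\end{equation}
Rotating the contour to the imaginary axis gives $|\A_\mathrm{U}|=(2\lambda/a)e^{-\pi\Omega/2a}|K_{i\Omega/a}(k_\perp/a)|$. The Bessel function is even in $\Omega$, so excitation and de-excitation probabilities have the ratio $e^{-\Omega/T_\mathrm{U}}$. This argument uses the analytic continuation of one fixed trajectory, which is not available once the detector recoils.

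\section{Detailed balance with finite-mass detector}

We describe each internal level $m$ by a scalar field $\Psi_m$ of mass $M_m$ and charge $q$ \cite{Unruh,PM,Giacomini,Gale}. The Lagrangian is
\begin{equation*}
 \mathcal{L}=\sum_m\Big[(\hat p_\mu\Psi_m)^\dagger(\hat p^\mu\Psi_m)
 -M_m^2\Psi_m^\dagger\Psi_m\Big]
 +\tfrac12(\partial\phi)^2-\mathcal{V},
\end{equation*}
where $\hat p_\mu$ is the kinetic momentum in the external field. The monopole coupling corresponds to
\begin{equation}\label{eq:monopole}
 \mathcal{V}=\sum_{m,m'}g_{mm'}\Psi_m^\dagger\Psi_{m'}\phi,
\end{equation}
with $g$ real and symmetric. In \cref{sec:graphs,sec:balance}, $\mathcal{V}$ may be any polynomial in the fields that conserves charge and is invariant under $\Psi_m\leftrightarrow\Psi_m^\dagger$. In particular, the radiation may interact with itself.

For a constant field along $z$, in the symmetric gauge, $\hat p^+=2i\partial_u+Fv/2$ and $\hat p^-=2i\partial_v-Fu/2$. We write the longitudinal dependence of a wave function as
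\begin{equation}\label{eq:rep}
 \Psi(u,v)=\int dP\,e^{-i(P+Fv/2)u/2}\,\psi(P,p)\big|_{p=P+Fv}.
\end{equation}
Then $\hat p^+=p$ and $\hat p^-=2iF\partial_p$. The variable $P$ locates the center of the hyperbola, and $p$ is the light-front momentum, which is positive for a particle. The squared longitudinal four-momentum is $2F\hat\eps$, where
\begin{equation*}
 \hat\eps=\frac{\hat p^+\hat p^-+\hat p^-\hat p^+}{4F}
 =i\Big(p\,\partial_p+\frac12\Big).
\end{equation*}
On $p>0$ its eigenfunctions are $\psi_\eps(p)=p^{-1/2-i\eps}$, with $\eps$ real. They are complete by the Mellin transform.

The Feynman propagator at transverse momentum $\mathbf{r}$ is $\int_0^\infty ds\,e^{-is(M_m^2+\mathbf{r}^2-i0)}U_s$, where $U_s=e^{2iFs\hat\eps}$ is a dilation,
\begin{equation}\label{eq:U}
 (U_s\psi)(p)=e^{-Fs}\,\psi(e^{-2Fs}p).
\end{equation}
In position space, with the measure $du'dv'/2$, it is Schwinger's kernel \cite{Schwinger},
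\begin{equation}\label{eq:G}
 G_s(x,x')=\frac{F}{4\pi\sinh Fs}
 \exp\Big\{\frac{iF}{4}\big[uv'-vu'-(u-u')(v-v')\coth Fs\big]\Big\}.
\end{equation}
One checks this by applying $G_s$ to \cref{eq:rep}, where the $u'$ integral imposes $p=e^{2Fs}p'$. The kernel of a neutral line is the limit $F\to0$.

Emission multiplies the wave function by $e^{ik\cdot x}$. In the representation \eqref{eq:rep},
\begin{equation}\label{eq:D}
 e^{ik\cdot x}=\bar D_k\otimes D_k,\qquad
 (D_k\psi)(p)=e^{ik^-(p+k^+/2)/2F}\,\psi(p+k^+),
\end{equation}
where the complex conjugate operator $\bar D_k$ acts on $P$. These operators contain the entire longitudinal recoil. Successive recoils do not commute:
\begin{equation}\label{eq:weyl}
 D_\alpha D_\beta=e^{i\vartheta(\alpha,\beta)}D_{\alpha+\beta},\qquad
 \vartheta(\alpha,\beta)=\frac{\alpha^+\beta^--\alpha^-\beta^+}{4F}.
\end{equation}

\subsection{Transition amplitudes to all orders}\label{sec:graphs}

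Consider a connected Feynman graph with one incoming and one outgoing detector leg, and $N$ outgoing quanta of total momentum $K$. The detector legs may be amputated or not, and closed charged loops are allowed. Disconnected pieces play no role: vacuum bubbles cancel in the normalization, and momentum conservation forbids a piece with only outgoing neutral quanta.

We fix the proper time $s$ of every line. Let $x'$ and $x$ be the points where the charge enters and leaves the graph. We will show that integrating over all other vertices gives the longitudinal kernel
\begin{equation}\label{eq:collapse}
 \mathcal{G}(x,x')=C\,e^{i\alpha\cdot x}\,G_\sigma(x,x')\,e^{i\beta\cdot x'},
 \qquad \alpha+\beta=K,\quad \alpha^\pm,\beta^\pm\ge0,\quad\sigma\ge0,
\end{equation}
with $C$ independent of $x$ and $x'$. That is, \emph{every graph reduces to a single detector line with a future-directed emission at each end}. The method is the analogy between Feynman graphs and electric circuits \cite{BD}, combined with the elimination of interior nodes known as Kron reduction \cite{Kron}. The electric field makes the circuit non-reciprocal, but its conductances stay positive.

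By \cref{eq:G}, a charged line from vertex $b'$ to vertex $b$ contributes a constant times
\begin{equation}\label{eq:line}
 e^{iF(u_bv_b-u_{b'}v_{b'})/4}
 \exp\Big\{-\frac i2\big[(c+F)u_b-c\,u_{b'}\big](v_b-v_{b'})\Big\},
 \qquad c=\frac{F}{e^{2Fs}-1}>0.
\end{equation}
A neutral line has the same form, with $F=0$ and $c=1/2s$. Because charge is conserved, the first factors cancel in the product over lines, except at the two end vertices. Collect the vertex coordinates into vectors $\mathsf{u},\mathsf{v}$, and let $\ell_b$ be the total momentum emitted at $b$, so that $\ell_b^\pm\ge0$. The integrand is then a constant times
\begin{equation}\label{eq:integrand}
 e^{iF(uv-u'v')/4}\exp\Big[\frac i2\big(-\mathsf{u}^\tp L\mathsf{v}
 +\mathsf{u}^\tp\ell^++\mathsf{v}^\tp\ell^-\big)\Big],
 \qquad (L\mathsf{v})_b=\sum_{b'}c_{bb'}(v_b-v_{b'}).
\end{equation}
Here $c_{bb'}$ is positive for adjacent vertices and zero otherwise. The rows of $L$ sum to zero. Each charged line adds $F(v_b-v_{b'})$ to the sum of the components of $L\mathsf{v}$, so this sum equals $F(v-v')$. The columns of $L$ therefore sum to $F$ at the exit, to $-F$ at the entry, and to zero elsewhere.

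Suppose that the two end vertices are distinct. Denote their set by $B$ and the set of other vertices by $I$. Let $y$ vanish on $B$ and satisfy $(Ly)_b\ge0$ on $I$. If $y$ had a negative minimum at $b$, the formula for $(Ly)_b$ would force all neighbors of $b$ to have the same value. By connectedness this value would reach $B$, a contradiction. Hence $y\ge0$. It follows that the block $L_{II}$ is invertible and that $L_{II}^{-1}$ has non-negative entries.

The integrals over $\mathsf{u}_I$ produce delta functions, which fix $\mathsf{v}_I=L_{II}^{-1}(\ell_I^+-L_{IB}\mathsf{v}_B)$. Up to a constant, the result is \cref{eq:integrand} for the two end vertices alone, with $L$ and $\ell^\pm$ replaced by
\begin{align*}
 S&=L_{BB}-L_{BI}L_{II}^{-1}L_{IB},\\
 (\alpha^+,\beta^+)^\tp&=\ell_B^+-L_{BI}L_{II}^{-1}\ell_I^+,\\
 (\alpha^-,\beta^-)^\tp&=\ell_B^--(L_{II}^{-1}L_{IB})^\tp\ell_I^-,
\end{align*}
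where the exit is listed first. The entries of $L_{BI}$ and $L_{IB}$ are non-positive, so $\alpha^\pm,\beta^\pm\ge0$. The row and column sums of $L$ give $L_{II}^{-1}L_{IB}\mathbf{1}=-\mathbf{1}$ and $\mathbf{1}^\tp L_{BI}L_{II}^{-1}=-\mathbf{1}^\tp$, with $\mathbf{1}$ a vector of ones. Consequently $\alpha+\beta=K$, the rows of $S$ sum to zero, and its columns sum to $(F,-F)$. Thus,
\begin{equation*}
 S=\begin{pmatrix}c_*+F&-c_*-F\\-c_*&c_*\end{pmatrix}.
\end{equation*}

It remains to see that $c_*>0$. Let $y$ equal $1$ at the exit and $0$ at the entry, with $Ly=0$ on $I$. Then $y_I=-L_{II}^{-1}L_{IB}y_B\ge0$ and $c_*=\sum_{b}c_{\mathrm{entry},b}\,y_b$. If $y$ vanishes at a vertex of $I$, it vanishes at all neighbors of that vertex. So $y$ is positive along a shortest path from the exit up to a neighbor of the entry, and $c_*>0$. Comparison with \cref{eq:line} now proves \cref{eq:collapse}, with $e^{2F\sigma}=1+F/c_*$.

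If the two ends are the same vertex, the same elimination gives $S=0$ and the kernel $Ce^{iK\cdot x}\delta(x-x')$. This is \cref{eq:collapse} with $\sigma=0$.

\subsection{Reversed transitions and the equilibrium weight}\label{sec:balance}

Reversing all charge arrows pairs each graph for $\ii\to\ff$ with a graph for $\ff\to\ii$, to which we assign the momenta $\tilde k_j$ and the same proper times. By the symmetry of $\mathcal{V}$, the two graphs have equal couplings and combinatorial factors. Their transverse factors also agree. Indeed, these do not depend on the arrows, and each is a momentum-conserving delta function times an even Gaussian in the external transverse momenta, all of which change sign. We omit the delta function and absorb the rest into $C$.

Let $R$ exchange $u$ and $v$. Since $G_s(Rx',Rx)=G_s(x,x')$, the substitution $x_b\to Rx_b$ shows that the reversed graph has the kernel
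\begin{equation*}
 \mathcal{G}(Rx',Rx)
 =C\,e^{i\tilde\beta\cdot x}\,G_\sigma(x,x')\,e^{i\tilde\alpha\cdot x'}.
\end{equation*}
By \cref{eq:D,eq:weyl}, the two graphs are the operators $\bar D_K\otimes T$ and $\bar D_{\tilde K}\otimes\tilde T$, where
\begin{equation}\label{eq:T}
 T=C'D_\alpha U_\sigma D_\beta,\qquad
 \tilde T=C'D_{\tilde\beta}U_\sigma D_{\tilde\alpha}.
\end{equation}
The constant $C'=Ce^{-i\vartheta(\alpha,\beta)}$ is common to both, because $\vartheta(\tilde\beta,\tilde\alpha)=\vartheta(\alpha,\beta)$. The unitary factor $\bar D_K$, which displaces the center of the hyperbola, is the same for all graphs of a given process.

For $k^+\ge0$, the values of $D_k\psi$ and $U_\sigma\psi$ on $p>0$ depend only on the values of $\psi$ on $p>0$. We may therefore restrict every factor in \cref{eq:T} to this half-line without approximation. At first order, this support property underlies the vanishing overlap integrals found in Ref.~\cite{GSMP}. The amplitude of the graph is
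\begin{equation*}
 \A(\eps',\eps)=\int_0^\infty dp\,\psi_{\eps'}^*(p)\,(T\psi_\eps)(p),
\end{equation*}
and $\tilde\A$ is defined in the same way from $\tilde T$. Since $U_\sigma D_\beta=D_{\beta'}U_\sigma$ with $\beta'^\pm=e^{\pm2F\sigma}\beta^\pm$, each is a multiple of the one-emission integral in \cref{eq:I} below. They are thus continuous functions of $\eps,\eps'$ when $K^\pm>0$.

The analytic continuation of the trajectory is now replaced by the half-line Fourier transform,
\begin{equation*}
 (\mathcal{F}\psi)(p)=\frac{1}{\sqrt{4\pi F}}\int_0^\infty dp'\,
 e^{ipp'/2F}\psi(p'),\qquad p>0,
\end{equation*}
a bounded operator equal to its own transpose. For $k^\pm\ge0$, the kernel of $D_k\mathcal{F}$ is
\begin{equation*}
 \frac{1}{\sqrt{4\pi F}}
 \exp\Big[\frac{i}{2F}\Big(pp'+k^-p+k^+p'+\frac{k^+k^-}{2}\Big)\Big].
\end{equation*}
Exchanging $p$ and $p'$ gives the kernel of $D_{\tilde k}\mathcal{F}$. The kernel of $U_\sigma\mathcal{F}$ depends only on $pp'$, so it is symmetric. Therefore $D_k\mathcal{F}=\mathcal{F}D_{\tilde k}^\tp$ and $U_\sigma\mathcal{F}=\mathcal{F}U_\sigma^\tp$. The inequalities in \cref{eq:collapse} allow us to apply these relations to each factor of \cref{eq:T}, with the result
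\begin{equation}\label{eq:intertwine}
 T\mathcal{F}=\mathcal{F}\tilde T^\tp.
\end{equation}

Euler's integral for the gamma function gives $\mathcal{F}\psi_\eps^*=\gamma(\eps)\psi_\eps$, where
\begin{equation*}
 \gamma(\eps)=\frac{(2F)^{i\eps}}{\sqrt{2\pi}}\,
 e^{i\pi/4-\pi\eps/2}\,\Gamma\big(\tfrac12+i\eps\big),\qquad
 |\gamma(\eps)|^2=\frac{e^{-\pi\eps}}{2\cosh\pi\eps}=n(\eps).
\end{equation*}
In the Mellin representation, \cref{eq:intertwine} thus reads $\gamma(\eps)\A(\eps',\eps)=\gamma(\eps')\tilde\A(\eps,\eps')$. This identity is linear, and $\gamma$ depends neither on the graph nor on its proper times. We integrate each proper time over a fixed compact interval in $(0,\infty)$, which regulates all divergences, and sum the graphs up to any given order. We obtain our main result,
\begin{equation}\label{eq:amp}
 \gamma(\eps_\ii)\,\A_{\ff\ii}(\eps_\ff,\eps_\ii;\{k\})
 =\gamma(\eps_\ff)\,\A_{\ii\ff}(\eps_\ii,\eps_\ff;\{\tilde k\}).
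\end{equation}
Its squared modulus is \cref{eq:main}. It holds for all cutoffs and bare parameters, and hence in any limit in which the amplitudes exist. It also holds for all real $\eps_\ii,\eps_\ff$. This matters because loops shift and broaden the levels, so that there is no sharp mass shell. Since phase space is invariant under $k\to\tilde k$, \cref{eq:main} remains true after summing over unobserved radiation.

Coherences obey the same balance. Let $J$ be the antiunitary involution with $J\psi_\eps=(\gamma/|\gamma|)\psi_\eps$. Then $\mathcal{F}\psi^*=n(\hat\eps)^{1/2}J\psi$, and \cref{eq:intertwine} becomes
\begin{equation*}
 T\,n(\hat\eps)^{1/2}=n(\hat\eps)^{1/2}J\tilde T^\dagger J.
\end{equation*}
This has the form of the quantum detailed balance condition for Kraus operators \cite{Crooks,Fagnola}, and it applies to arbitrary wave packets.

To read off the temperature, write $M_m=M+E_m$, with $M$ the ground state mass, and $a=F/M$. On the mass shell,
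\begin{equation}\label{eq:temperature}
 2\pi\eps=\frac{\pi M}{a}
 +\frac{1}{T_\mathrm{U}}\Big(E_m+\frac{\mathbf{r}^2+E_m^2}{2M}\Big).
\end{equation}
Internal energy and recoil energy thus enter at the same temperature. The weight $n(\eps)$ differs from $e^{-2\pi\eps}$ by a relative amount below the Schwinger factor $e^{-\pi M^2/F}$, and this difference depends on how the incoming wave is normalized. The in-out amplitudes of Refs.~\cite{PM,GSMP} contain an additional inverse Bogoliubov coefficient, of modulus $(1+e^{-2\pi\eps_\ii})^{-1/2}$. With that factor included, the weight in \cref{eq:main} is exactly $e^{-2\pi\eps}$.

\subsection{Coupling to the electromagnetic vacuum}

The proof extends to a detector that is also minimally coupled to quantized photons. In Feynman gauge a photon line is a neutral scalar line times a constant tensor. The new feature is the covariant derivatives at the vertices. Acting on \cref{eq:G}, they multiply the integrand by a polynomial in coordinate differences.

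Such a polynomial is generated by the operators $\partial/\partial\ell_b-\partial/\partial\ell_{b'}$, which leave $K$ fixed. The graph is therefore a finite linear combination of derivatives of $e^{i\alpha\cdot x}G_\sigma(x,x')e^{i(K-\alpha)\cdot x'}$ with respect to $\alpha$. \Cref{eq:intertwine} holds on the whole rectangle $0\le\alpha^\pm\le K^\pm$. For $K^\pm>0$ it therefore holds for these derivatives too, between smooth test functions of compact support. By the CP invariance of scalar electrodynamics, the reversed graph still has the kernel $\mathcal{G}(Rx',Rx)$, provided each photon keeps its spatial polarization vector. Hence \cref{eq:amp} holds for photons, with momenta and helicities reversed.

\subsection{Acceleration for a finite time}\label{sec:pulse}

A real field acts only for a limited time, as emphasized in Ref.~\cite{SSK}. We now take the coupling \eqref{eq:monopole} at tree level and let the force act only for $0<v<V$. Fields that depend only on $v$ are exactly solvable \cite{TTW}. A detector that enters with $p=p_\mathrm{in}$ and does not radiate gains the rapidity $Y=\ln(1+FV/p_\mathrm{in})$. We use the frame in which $p_\mathrm{in}=Me^{-Y/2}$, and define
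\begin{equation*}
 \xi=\frac{p_\mathrm{in}+Fv}{M},\quad \xi_\pm=e^{\pm Y/2},\quad
 \omega_j=\frac{k_j^-}{2a},\quad \kappa_j=\frac{k_j^+}{M},\quad
 X_j=\kappa_1+\dots+\kappa_j.
\end{equation*}
In the constant field, the light-front momentum after $j$ emissions is $Mp_j$, with $p_j=\xi-X_j$. For the pulse, $p_j$ is the same on $[\xi_-,\xi_+]$ and stays constant outside. In both cases the Klein-Gordon equation is solved by $\psi_j=p_j^{-1/2}\exp(-i\eps_j\int d\xi/p_j)$, where $\eps_j$ is the mass shell value after $j$ emissions. We choose the phase so that $\psi_j=p_j^{-1/2-i\eps_j}$ in the field, and set $\psi_j=0$ where $p_j\le0$.

The proper-time flow $dv/ds=2p$ preserves the sign of $p$, so the propagator on $p>0$ is retarded in $\xi$. Its kernel is $\psi_j(\xi)\psi_j^*(\xi')/2F$ for $\xi>\xi'$. Up to a common phase, the amplitude is then the sum, over orderings of the quanta and over intermediate levels, of
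\begin{equation}\label{eq:tree}
 \int_{\xi_1<\dots<\xi_N}\prod_{j=1}^N\frac{-ig_j}{2F}\,f_j(\xi_j)\,d\xi_j,
 \qquad f_j=e^{i\omega_j\xi}\,\psi_j^*\psi_{j-1}.
\end{equation}
Here $g_j$ is the coupling at the $j$th vertex, and plane waves are damped adiabatically at infinity as usual. In the constant field, the singularities at $p_j=0$ are integrable, and the integrals converge at infinity after the integration by parts given below. The convergence is locally uniform in the $\eps_j$, even with small imaginary parts. So the proper-time cutoffs can be removed, and \cref{eq:main} holds for these amplitudes on the mass shell.

Fix $N$ and let $M\ge a$. Suppose that $k_j^\pm/a$ and $a\eps_j/M$ lie in a fixed compact subset of $(0,\infty)$, and that $|\eps_j-\eps_{j-1}|$ is bounded. That is, the quanta and the energy transfers are on the scale of $a$. We claim that, for large $Y$,
\begin{equation}\label{eq:pulse}
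 \big|\A^\mathrm{pulse}-\A^\mathrm{const}\big|
 \lesssim (g_\mathrm{max}/F)^N\,Y^{N-1}e^{-Y/2},
\end{equation}
where $g_\mathrm{max}=\max|g_{mm'}|$, and $\lesssim$ allows a constant independent of $Y$ and $M$. The assumptions imply that $\omega_j$, $\eps_j\kappa_j$ and $\kappa_j/X_j$ are bounded above and away from zero, and that $X_j\lesssim1$.

Split \cref{eq:tree} according to how many vertices lie before, inside and after $[\xi_-,\xi_+]$. Each piece is a product of an early, a middle and a late ordered integral. In the field, $p_{j-1}\ge\xi\kappa_j/X_j$ for $\xi>X_j$, so
\begin{equation}\label{eq:fbound}
 |f_j|\lesssim[\xi(\xi-X_j)]^{-1/2}.
\end{equation}
Each middle vertex therefore contributes at most $O(Y)$. We show next that every non-empty early or late integral is $O(e^{-Y/2})$. The derivative of the phase of $f_j$ is
\begin{equation}\label{eq:freq}
 \nu_j=\omega_j+\frac{\eps_j\kappa_j}{p_jp_{j-1}}
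 +\frac{\eps_j-\eps_{j-1}}{p_{j-1}}.
\end{equation}

For the pulse, each $f_j$ is either zero or a plane wave outside the field. Before the pulse, $\nu_j\gtrsim1/(p_jp_{j-1})$, so $|f_j|/\nu_j\lesssim\xi_-$. After the pulse, $\nu_j\gtrsim1$ and $|f_j|\lesssim1/\xi_+$. An ordered integral over a half-line of plane waves with positive frequencies is bounded by $\prod_j|f_j|/\nu_j$, which gives the required bound.

For the constant field at early times, we write
\begin{equation*}
 f_1=\frac{\xi^{1+i(\eps_1-\eps_0)}e^{i\omega_1\xi}}{(\frac12+i\eps_1)\kappa_1}\,
 \frac{d}{d\xi}\Big(1-\frac{\kappa_1}{\xi}\Big)^{1/2+i\eps_1}.
\end{equation*}
Integration by parts gives $|\int_{\kappa_1}^\xi f_1|\lesssim\xi$ for $\xi\le1$. By \cref{eq:fbound}, each further integration preserves this bound, so the early integral is $O(\xi_-)$. At late times, \cref{eq:freq} shows that $e^{-i\omega_N\xi}f_N$ is $O(1/\xi)$ and has derivative $O(1/\xi^2)$. Integration by parts gives $|\int_\xi^\infty f_N|\lesssim1/\xi$. Further integrations preserve this bound too, so the late integral is $O(1/\xi_+)$.

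The piece with all $N$ vertices in the middle is the same for both fields. Every other piece has at most $N-1$ middle vertices and at least one early or late factor. This proves \cref{eq:pulse}. As $n(\eps_\ff)/n(\eps_\ii)$ is bounded, the pulse amplitudes satisfy $|\A_{\ff\ii}|=[n(\eps_\ff)/n(\eps_\ii)]^{1/2}|\A_{\ii\ff}|$ up to an error of the same size.

\subsection{The prescribed trajectory as a limiting case}

Let $M\to\infty$ at fixed $a$, $E_m$, transverse momenta and $\lambda_j=g_j/2M$. Then $\eps_j\kappa_j\to k_j^+/2a$ and $\eps_j-\eps_{j-1}\to\Omega_j/a$, where $\Omega_j$ is the internal energy gained at the $j$th vertex. Hence
\begin{equation*}
 f_j(\xi)\to\xi^{-1+i\Omega_j/a}\,e^{i(k_j^-\xi-k_j^+/\xi)/2a}
\end{equation*}
uniformly on compact subsets of $(0,\infty)$. The early and late integrals are small uniformly in $M$, so the limit can be taken inside \cref{eq:tree}. We recover the time-ordered emission amplitudes on the classical hyperbola, and \cref{eq:classical} for $N=1$. The ratio $n(\eps_\ff)/n(\eps_\ii)$ tends to $e^{-(E_\ff-E_\ii)/T_\mathrm{U}}$.

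\subsection{Example of a weakly coupled detector}

At weak coupling, the leading transition from $\ii=(m,\mathbf{r})$ to $\ff=(m',\mathbf{r}')$ emits one quantum. \Cref{eq:tree} gives $|\A_{\ff\ii}|=|g_{m'm}\mathcal{I}|/2F$, where
\begin{equation}\label{eq:I}
\begin{split}
 \mathcal{I}&=\int_0^\infty dy\,y^{-1/2+i\eps_\ff}(1+y)^{-1/2-i\eps_\ii}e^{i\zeta y}\\
 &=\Gamma\big(\tfrac12+i\eps_\ff\big)\,
 U\big(\tfrac12+i\eps_\ff,\,1+i\eps_\ff-i\eps_\ii,\,-i\zeta\big),
\end{split}
\end{equation}
with $\zeta=|\mathbf{r}-\mathbf{r}'|^2/2F$ and $U$ the confluent hypergeometric function (compare Ref.~\cite{GSMP}). Kummer's transformation of $U$ reproduces \cref{eq:main} for $N=1$, which is an independent check.

The phase space of the quantum is $d^2k_\perp/16\pi^3$ per unit rapidity, and $|\mathcal{I}|$ does not depend on that rapidity. The transition rate per unit rapidity $\eta$ gained from the field is therefore
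\begin{equation*}
 w(\ii\to\ff)=\frac{g_{m'm}^2}{64\pi^3F^2}\,|\mathcal{I}|^2 .
\end{equation*}
In this subsection we adopt the usual Markov approximation, in which the probability density obeys
\begin{equation}\label{eq:master}
 \partial_\eta\rho(\ii)=\sum_{m'}\int d^2r'\,
 \big[w(\ff\to\ii)\rho(\ff)-w(\ii\to\ff)\rho(\ii)\big].
\end{equation}
We assume finitely many levels, all connected through the non-zero matrix $g$. Detailed balance makes $n$ stationary. We now show that it attracts every initial density.

Splitting \cref{eq:I} at $y_0=(2+\eps_\ii+\eps_\ff)/\zeta$ and integrating the tail by parts gives $|\mathcal{I}|\le1+\ln(4+4y_0)$. The flux $Q(\ii,\ff)=n(\eps_\ii)w(\ii\to\ff)$ is symmetric, so it is bounded by a constant times $\sqrt{n(\eps_\ii)n(\eps_\ff)}\,[1+\ln(4+4y_0)]^2$. It is thus integrable over both arguments. Moreover, $\mathcal{I}$ is analytic in $\zeta>0$ and not identically zero, and $\zeta$ varies with the angle between $\mathbf{r}$ and $\mathbf{r}'$ at fixed $\eps_\ii,\eps_\ff$. So $Q>0$ almost everywhere between coupled levels.

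The marginal of $Q$ is a finite invariant measure for the sequence of jumps. By Poincar\'e recurrence, that sequence almost surely returns infinitely often to a set on which the total rate is bounded. Infinitely many jumps therefore cannot occur in finite $\eta$, and probability is conserved.

By the symmetry of $Q$, the ratio $h=\rho/n$ evolves under a self-adjoint contraction semigroup $\mathcal{P}_\eta$ on $L^2(n)$. The spectral theorem shows that $\mathcal{P}_\eta h$ converges to an invariant function $h_\infty$. For this function,
\begin{equation*}
 0=\langle h_\infty,(1-\mathcal{P}_\eta)h_\infty\rangle
 =\frac12\int d\ii\;n(\eps_\ii)\int\mathcal{P}_\eta(\ii,d\ff)\,
 |h_\infty(\ii)-h_\infty(\ff)|^2 .
\end{equation*}
The one-jump part of $\mathcal{P}_\eta$ is positive wherever $Q$ is, so $h_\infty$ is constant. Finally, $L^2(n)$ is dense in $L^1(n)$, where $\mathcal{P}_\eta$ is also a contraction. Every initial density thus converges in $L^1$ to
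\begin{equation}\label{eq:equilibrium}
 \rho_\infty(m,\mathbf{r})=\frac{1}{Z}\,
 \frac{1}{e^{\pi(M_m^2+\mathbf{r}^2)/F}+1},\qquad
 Z=F\sum_m\ln\big(1+e^{-\pi M_m^2/F}\big).
\end{equation}
In particular,
\begin{equation*}
 \langle\mathbf{r}^2\rangle=\frac{q\mathcal{E}}{\pi}
 \Big[1+O\big(e^{-\pi M^2/F}\big)\Big].
\end{equation*}
The leading term is independent of the mass, the level spacing and the coupling. It is the equipartition law $\langle\mathbf{r}^2\rangle/2M=T_\mathrm{U}$ for the two transverse directions, previously obtained for a point charge from a Langevin equation \cite{Iso}. Within \cref{eq:master}, the transverse momentum therefore does thermalize, in contrast to the conclusion drawn for the non-relativistic model of Ref.~\cite{Stargen}.

\section{Conclusion}

We have shown that detailed balance in the Unruh effect survives the quantization of the detector's motion at every order of perturbation theory. Each graph reduces to one detector line with two future-directed emissions, and a half-line Fourier transform relates that line to its reverse. The resulting weight is fixed by the electric force alone. Ratios of recoil probabilities thus measure the Unruh temperature without knowledge of the coupling and without observing the radiation. Unlike the distribution \eqref{eq:equilibrium}, they do not require the detector to reach equilibrium.

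The all-orders identity concerns spinless detectors and final states without additional real pairs, and it makes no claim about the convergence of the perturbation series. The finite-time bound was proved for tree amplitudes in a light-front pulse, and the approach to equilibrium was proved for the Markovian rate equation. Including spin, and bounding the edge effects of a static accelerating gap, are the next steps towards experiments with electrons.

\begin{thebibliography}{99}

\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).

\bibitem{DeWitt} B. S. DeWitt, in \emph{General Relativity: An Einstein Centenary Survey}, edited by S. W. Hawking and W. Israel (Cambridge University Press, 1979).

\bibitem{Crispino} L. C. B. Crispino, A. Higuchi, and G. E. A. Matsas, Rev. Mod. Phys. \textbf{80}, 787 (2008).

\bibitem{Danielson} D. L. Danielson, N. Engelhardt, and L. A. Winslow, \emph{Measuring the acceleration-dependent temperature of the Minkowski vacuum}, arXiv:2607.17744.

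\bibitem{Azizi} A. Azizi, \emph{$N$-photon emission from uniform acceleration}, arXiv:2508.11637.

\bibitem{BW} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. \textbf{16}, 985 (1975).

\bibitem{SSK} V. Sudhir, N. Stritzelberger, and A. Kempf, Phys. Rev. D \textbf{103}, 105023 (2021), arXiv:2102.03367.

\bibitem{Stargen} D. J. Stargen and V. Sudhir, \emph{Thermality and athermality in the Unruh effect}, arXiv:2509.01983.

\bibitem{Parentani} R. Parentani, Nucl. Phys. B \textbf{454}, 227 (1995).

\bibitem{Reznik} B. Reznik, Phys. Rev. D \textbf{57}, 2403 (1998).

\bibitem{Nikishov} A. I. Nikishov, Sov. Phys. JETP \textbf{32}, 690 (1971).

\bibitem{NR} A. I. Nikishov and V. I. Ritus, Zh. Eksp. Teor. Fiz. \textbf{94}(7), 31 (1988) [Sov. Phys. JETP \textbf{67}, 1313 (1988)].

\bibitem{PM} R. Parentani and S. Massar, Phys. Rev. D \textbf{55}, 3603 (1997), arXiv:hep-th/9603057.

\bibitem{GSMP} Cl. Gabriel, Ph. Spindel, S. Massar, and R. Parentani, Phys. Rev. D \textbf{57}, 6496 (1998), arXiv:hep-th/9706030.

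\bibitem{Giacomini} F. Giacomini and A. Kempf, Phys. Rev. D \textbf{105}, 125001 (2022), arXiv:2201.03120.

\bibitem{Gale} E. P. G. Gale and M. Zych, Phys. Rev. D \textbf{107}, 056023 (2023), arXiv:2211.10562.

\bibitem{Schwinger} J. Schwinger, Phys. Rev. \textbf{82}, 664 (1951).

\bibitem{BD} J. D. Bjorken and S. D. Drell, \emph{Relativistic Quantum Fields} (McGraw-Hill, 1965), Chap.~18.

\bibitem{Kron} F. D\"orfler and F. Bullo, IEEE Trans. Circuits Syst. I \textbf{60}, 150 (2013).

\bibitem{Crooks} G. E. Crooks, Phys. Rev. A \textbf{77}, 034101 (2008).

\bibitem{Fagnola} F. Fagnola and V. Umanit\`a, Commun. Math. Phys. \textbf{298}, 523 (2010).

\bibitem{TTW} T. N. Tomaras, N. C. Tsamis, and R. P. Woodard, Phys. Rev. D \textbf{62}, 125005 (2000).

\bibitem{Iso} S. Iso, Y. Yamamoto, and S. Zhang, Phys. Rev. D \textbf{84}, 025005 (2011), arXiv:1011.4191.

\end{thebibliography}

\end{document}
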